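\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\runin}[1]{\medskip\noindent\textit{\textbf{#1.}}\ }
\newcommand{\PM}{P_{\mathrm{MIS}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\mT}{\langle T\rangle}

\title{\textbf{Exact Maximum Independent Set on Every Graph\\ via a Single Quantum Cellular Automaton}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether probabilistic and quantum cellular automata (PCA and QCA) can be guaranteed to solve the Maximum Independent Set (MIS) problem. We first examine the two automata of Dell'Anna, Grotti and Giardinelli. A seven-vertex graph disproves their conjecture for the PCA, and dark states drive the success probability of their QCA to zero on a four-vertex graph. Adding on-site dephasing restores convergence on every graph in the limit of small rotation angle. We then construct a single QCA, with finite cells and time-independent local jump operators, that starts from a uniform product state and settles on an exact MIS of every graph with probability one. Its mean convergence time is $O(1.137^N)$ on all $N$-vertex graphs and at most $N$ on forests. At bounded degree it is polynomial for bipartite graphs and for bounded treewidth, and subexponential for planar and unit-disk graphs. More generally, we prove that such automata attain the same optimal exponent as linear-space quantum algorithms on bounded-degree graphs.
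\end{abstract}

\section{Introduction}

A cellular automaton updates every cell of a network by the same local rule. In a quantum cellular automaton (QCA) this rule is a unitary or dissipative map, and both kinds have been proposed for Rydberg arrays \cite{Farrelly,Wintermantel}. Lattice QCA are universal when a suitable initial state is supplied \cite{Watrous}, and dissipation alone can drive a computation when the jump operators are tailored to the circuit \cite{VWC}. Less is known when the initial state is uniform and the only input is the interaction graph.

The Maximum Independent Set (MIS) problem is a natural test of this setting, since its constraint is that of the Rydberg blockade \cite{Ebadi}. The known guarantees for local dynamics are limited. Simulated annealing converges under a slow external schedule \cite{Hajek}, and the Metropolis process is an efficient approximation scheme on minor-free graphs \cite{Skachkov}. For the exact problem, however, there are trees on which every predetermined schedule fails for $\exp(N^\eta)$ steps, for any $\eta<1/4$ \cite{Chen}. Adiabatic Rydberg dynamics is also exponentially slow on certain trees, and a modified version gains a quadratic factor over annealing under conditions on the energy landscape \cite{Cain}.

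Dell'Anna, Grotti and Giardinelli \cite{DGG} proposed a probabilistic cellular automaton (PCA) and a dissipative--unitary QCA for this problem. Their simulations indicate that the QCA concentrates population on MIS configurations, in about $N^{3.12}$ cycles on odd chains. It fails on about $7\%$ of their instances, and they ask for a faster and more reliable rule.

Here we show that both automata can fail completely, and that dephasing repairs the quantum one as its rotation angle tends to zero. Our main result, Theorem~\ref{thm:main}, removes the limit and all tuning. One fixed QCA reaches an exact MIS of every graph and keeps it forever. It needs time $O(1.137^N)$ in the worst case and time at most $N$ on forests, which is the optimal order on chains. To our knowledge, no fixed local rule with finite cells was known to have such guarantees.

The closest earlier constructions come from distributed computing, where identical finite-state machines simulate classical linear-space algorithms, provided that the degree is bounded \cite{Angluin} or that memory is attached to the edges \cite{Itkis}. These simulations do not extend to finite cells on arbitrary graphs. On a star, for example, the configurations fall into only polynomially many classes under symmetry, so they cannot hold a tape of linear length. We overcome this by removing high-degree vertices at random, with probabilities arranged so that nothing is lost in the exponent, and running a coherent search on the remainder.

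Our bound concerns cellular automata. Its base is below the standard classical value $1.1996$ \cite{XN}, but unrestricted quantum circuits can do better by accelerating more elaborate branching rules \cite{Furer}, and the base $1.0953$ has been claimed in polynomial space \cite{Senge}. A claim of subexponential classical time on cubic graphs is also reported in \cite{AndOr}. We have not verified these two claims, and we assert no unconditional quantum advantage. Corollary~\ref{cor:exp} shows that any improvement achievable in linear space carries over to QCA.

Section~\ref{sec:problem} fixes the notation and Section~\ref{sec:pca} treats the PCA. Section~\ref{sec:qca} analyses the QCA of \cite{DGG} and defines the new one. Its classical control is studied in Section~\ref{sec:classical} and its convergence time in Section~\ref{sec:quantum}. Section~\ref{sec:end} discusses limitations, and the appendices contain the remaining proofs. No numerical simulation is used.

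\section{The problem}
\label{sec:problem}

Let $G=(V,E)$ be a simple graph with $N$ vertices. We write $\Nb_i$ for the neighbourhood of $i$, and $\Nb(X)$ for the set of vertices with a neighbour in $X$. For $W\subseteq V$, let $\alpha(W)$ be the largest size of an independent subset of $W$. An MIS is an independent set of size $\alpha(V)$. As in \cite{DGG}, an mIS is a maximal independent set of smaller size, and $\PM$ is the probability that the output of an automaton is an MIS.

For every $v\in W$,
\begin{equation}
\alpha(W)=\max\big\{\alpha(W\setminus\{v\}),\ 1+\alpha(W\setminus(\{v\}\cup\Nb_v))\big\}.
\label{eq:branch}
\end{equation}
If $v$ has at most one neighbour in $W$, the second term attains the maximum, because $v$ can replace that neighbour in any independent set. For the same reason, the first term attains it if $v$ has a neighbour of degree one in $W$.

\emph{Leaf removal} \cite{KS} repeatedly selects a vertex with at most one remaining neighbour and deletes it together with that neighbour. What is left is the \emph{core}, which does not depend on the order of the removals \cite{BG}. By Eq.~\eqref{eq:branch}, the selected vertices together with an MIS of the core form an MIS of $G$.

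\section{Probabilistic Cellular Automata}
\label{sec:pca}

In the PCA of \cite{DGG}, all cells start inactive and are updated simultaneously. A cell with an active neighbour becomes inactive. Any other cell stays active if it is active, and otherwise activates with probability $p$. It is conjectured there that, as $p\to1$, every MIS becomes a more likely final state than every mIS.

\runin{A counterexample} For large $p$ the PCA favours vertices of minimum degree, so we test it on a standard hard instance for the minimum-degree greedy algorithm \cite{HR}. Take a vertex $v$, an independent set $A$ and a clique $K$, with $|A|=|K|=m\ge3$. Join every vertex of $A$ to $v$ and to all of $K$. The unique MIS is $A$, and the mIS are the $m$ pairs $\{v,j\}$ with $j\in K$.

\begin{proposition}
\label{prop:pca}
On this graph, with $q=1-p\in(0,1)$, the final state satisfies $\PM\le(2q+mq^{m-1})/p$. As $p\to1$, the probability of the MIS tends to $0$ and that of each mIS tends to $1/m$.
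\end{proposition}

The proof is in Appendix~\ref{app:pmis}. The conjecture therefore fails already for $m=3$, that is, on seven vertices.

\section{Quantum dynamics}
\label{sec:qca}

The QCA of \cite{DGG} has one qubit per vertex and is built from
\begin{equation}
\hat L^{(i)}_{\mathrm{on}}=\hat\sigma_i^+\prod_{j\in\Nb_i}\hat P^0_j,
\qquad
\hat H_{\mathrm{PXP}}=\sum_i\hat\sigma^x_i\prod_{j\in\Nb_i}\hat P^0_j ,
\end{equation}
where $\hat P^s=\ket s\bra s$. It also has deactivation jumps, which annihilate every independent set and never act. The vacuum first relaxes under the jumps for a time $t$. Each of the following $r$ cycles applies $\hat U_\theta=e^{-i\theta\hat H_{\mathrm{PXP}}}$ and then the same relaxation.

\runin{Dark states} Relaxation preserves coherences between maximal independent sets. A superposition of mIS that is annihilated by $\hat H_{\mathrm{PXP}}$ is therefore a permanent trap.

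\begin{proposition}
\label{prop:dark}
Let $G$ be the complete graph on $N\ge4$ vertices with one edge removed. For all $r$ and $\theta$,
\[
\PM\le 3/N+e^{-Nt}.
\]
For complete relaxation ($t\to\infty$) and every sufficiently small $\theta\neq0$, $\PM\to0$ as $r\to\infty$.
\end{proposition}

These are unit-disk graphs, and for $N=5$ complete relaxation already puts the threshold $0.7$ used in \cite{DGG} out of reach. This explains how a failure can persist for all $\theta$, although we do not know whether it accounts for every failure observed there.

\runin{Dephasing} One additional single-site process removes all such traps.

\begin{theorem}
\label{thm:deph}
Add the jump operators $\hat P^1_i$ to the dissipative stage and let $t\to\infty$. On every graph, and for all sufficiently small $\theta\ne0$, the state converges as $r\to\infty$ to a mixture of the maximal independent sets $S$ with weights
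\[
\pi(S)=\Theta\big(\theta^{2(\alpha(V)-|S|)}\big).
\]
In particular, $\PM\to1-O(\theta^2)$. The implied constants depend on $G$.
\end{theorem}

Both statements are proved in Appendix~\ref{app:pmis}. Theorem~\ref{thm:deph} extends to all graphs, for the dephased protocol, the $\theta^2$ law found in \cite{DGG} for short chains. At fixed $\theta$, however, every mIS retains a positive weight. To obtain exact convergence we enlarge the cells.

\runin{Full QCA protocol} Each cell now carries a \emph{label} from a fixed finite set and a fixed number of qubits. The label determines an output bit. Initially all labels are equal and all qubits are in $\ket0$. The evolution is generated by a time-independent Lindbladian with no Hamiltonian and with jump operators
\begin{equation}
\hat L=\hat\Pi\,\ket{\xi'}\bra{\xi}\otimes\hat O .
\label{eq:jump}
\end{equation}
Here $\xi$ and $\xi'$ are labels of a cell $i$, or of an ordered pair $(i,j)$ of adjacent cells. The projector $\hat\Pi$ tests which labels occur among the other neighbours of $i$. The operator $\hat O$ acts on the qubits of the cell or pair. It is the identity, a Hadamard, $\pi/8$ or CZ gate, or one of the two projectors of a computational-basis measurement, whose outcome is recorded in $\xi'$. The same finite list of operators is used at every cell and every ordered pair.

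For each rule at each location, $\sum\hat L^\dagger\hat L$ is a projector on the labels times the identity on the qubits. The evolution between jumps therefore leaves the qubits untouched. The Lindblad dynamics is the average of a process in which \emph{every enabled rule fires at rate one} and applies its gate or measurement. Let $T$ be the time from which the output bits of this process form one fixed MIS forever. By Markov's inequality,
\begin{equation}
\PM(t)\ge1-\mT/t .
\end{equation}

\begin{theorem}
\label{thm:main}
Fix $\Delta\ge17$. There is one QCA of the form \eqref{eq:jump} for which $T$ is almost surely finite on every graph, of any degree. Moreover:
\begin{itemize}
\item[(a)] $\mT=O(1.137^N)$ on every graph;
\item[(b)] $\mT\le N$ on every forest;
\item[(c)] if the core has maximum degree at most $\Delta$, then $\mT\le N^{O(1+\mathrm{tw})}$, where $\mathrm{tw}$ is the treewidth of the core, and $\mT\le\poly(N)$ if the core is also bipartite.
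\end{itemize}
\end{theorem}

We now define the automaton. A label has the following fields:
\begin{itemize}
\item[$\triangleright$] a status (\emph{undecided}, \emph{in} or \emph{out}), a leader bit, a token slot (black, white or empty) and an alarm bit;
\item[$\triangleright$] a height and a phase, both stored modulo $3$;
\item[$\triangleright$] a state of a finite program, an instruction, a \emph{done} bit and an answer bit;
\item[$\triangleright$] one membership bit for each of finitely many \emph{registers}, which are thus subsets of $V$.
\end{itemize}
Initially every cell is an undecided, alarmed and done leader, with a black token and with height and phase $0$. Neighbours of smaller height are \emph{lower}, and those of greater height are \emph{children}. Neighbours of smaller or greater phase are \emph{behind} or \emph{ahead}. The rules are as follows.
\begin{itemize}
\item[R1.] An undecided cell with at most one undecided neighbour becomes \emph{in} and raises its alarm. In the same jump that neighbour, if present, becomes \emph{out}.
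\item[R2.] Two adjacent cells exchange the contents of their token slots. If both are black, one turns white.
\item[R3.] A leader holding a white token destroys it, ceases to be a leader and raises its alarm.
\item[R4.] A non-leader with no lower neighbour increments its height and raises its alarm.
\item[R5.] An alarmed cell with a lower neighbour $j$ that is not behind it clears its alarm and raises that of $j$.
\item[R6.] An alarmed leader clears its alarm and resets its program to the start.
\item[R7.] A leader that is done, is not alarmed and has no neighbour behind advances its program, using its answer bit. It stores the next instruction, increments its phase and becomes not done.
\item[R8.] A cell that is not alarmed, and has a neighbour $j$ ahead and none behind, copies the instruction of $j$, increments its phase and becomes not done.
\item[R9.] A cell that is not done, and whose children are all done and share its phase, executes its instruction and becomes done.
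\end{itemize}
Rules R2 and R3 are the token election of \cite{BBB}, analysed in \cite{ARV}. Rules R7--R9 are a form of broadcast with feedback \cite{Segall}, and counters modulo $3$ are used similarly in \cite{Itkis}.

There are four kinds of instruction, where $X,Y,Z$ denote registers.
\begin{itemize}
\item[I1.] Set $Z$ to a Boolean combination of registers, or to $\Nb(X)$ with $X\ne Z$. The set of leaders and the set $V_0$ of undecided cells are available as read-only registers.
\item[I2.] Test $X$: a cell sets its answer bit to $1$ if it lies in $X$ or has a child with answer $1$, and to $0$ otherwise.
\item[I3.] Each cell of $X$ with a neighbour in $Y$ adds one such neighbour to $Z$, where $Z\ne X,Y$.
\item[I4.] Each cell of $X$ applies a gate to its own qubits, or measures one of them and records the result in a register, or applies a CZ gate with one neighbour in $Y$, if it has any.
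\end{itemize}
The output bit of a cell is $1$ if the cell is \emph{in}, or if it is undecided and belongs to a distinguished \emph{record} register $R$. The program, which never halts, is given in Section~\ref{sec:quantum}. It begins with an instruction that does nothing, and then clears all registers.

\section{Classical analysis}
\label{sec:classical}

Different components of $G$ evolve independently, and $T$ is at most the sum of their convergence times. We therefore assume that $G$ is connected.

At early times many leaders issue conflicting instructions, and no cell can tell when this period has ended. The alarms ensure that the program is restarted correctly after it.

\begin{lemma}
\label{lem:control}
There is a random time $t_*$, of mean $O(N^4)$, after which there is a single leader, $V_0$ is the core, and the automaton executes the program from its start, one instruction at a time. Given the past, each instruction takes mean time at most $2N$.
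\end{lemma}

\begin{proof}
We regard heights and phases as integers. Rules R4, R7 and R8 increment a value only if no neighbour has a smaller one. Adjacent values thus differ by at most one, so the stored residues determine all comparisons. We repeatedly use the following fact: if a stage contains at most $J$ jumps of certain types, and one such jump is always enabled, then its mean duration is at most $J$.

\emph{Election.} The number of leaders always equals the number of tokens, and at least one token is black. A single leader $\ell$ remains after $N-1$ recolourings and $N-1$ firings of R3. To bound the waiting time for the next such event, we use the commute-time bound \cite{AF}. It states that a walk with symmetric rates, all nonzero ones being at least one, on $M$ states reaches a state $D$ moves away in mean time at most $MD$.

If there are two black tokens, follow their ordered pair of positions, and treat their exchange with each other as a move to one extra terminal state. Then $M\le N^2+1$ and $D\le N$, and an event has occurred by the time the terminal state is reached. Otherwise follow a white token, with the terminal state attached to the position of a fixed leader. Each wait has mean $O(N^3)$, so the election takes mean time $O(N^4)$.

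\emph{Heights.} The final leader $\ell$ never changes its height, so every cell $i$ has height $h_i\le\mathrm{dist}(i,\ell)$ at all times. Hence R4 fires at most $N^2$ times, while R1 fires at most $N$ times. Let $t_1$ be the first time at which the leader is unique and neither rule is enabled. Its mean is $O(N^4)$, and R1, R3 and R4 never fire again. From then on $V_0$ is the core and every non-leader has a lower neighbour. Thus every cell is a descendant of $\ell$. The jump at time $t_1$ was one of R1, R3 and R4, so it left an alarm.

\emph{Absence of deadlock.} After $t_1$, one of R5--R9 is always enabled. If some cell of minimum phase is alarmed, it can apply R5 or R6. If there is no such cell and the phases are unequal, then a cell of minimum phase has a neighbour ahead and can apply R8. In the remaining case all phases agree and there are no alarms. Then a highest cell that is not done can apply R9, or else all cells are done and $\ell$ can apply R7.

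\emph{Last restart.} After $t_1$, the sum of $1+h_i$ over alarmed cells is at most $N^2$ and strictly decreases with each firing of R5 or R6. Between two such firings, an alarmed cell cannot change its phase, and all other phases stay within $N$ of it. This permits only $O(N^2)$ firings of R7 and R8. The same holds for R9, which fires at most once per cell and phase. Hence all alarms disappear after $O(N^4)$ jumps of types R5--R9. The last one disappears through R6, at a time $t_2$, and the program is then at its start.

We claim that, at all times, the largest phase is attained at a leader or at an alarmed cell. This is true initially. Only R7 can increase the largest phase, and it does so at a leader. Rule R3 alarms the retiring leader, R5 passes an alarm to a cell whose phase is not smaller, and R6 acts at a leader. The claim follows, so $\ell$ has the largest phase from $t_2$ onwards.

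\emph{Execution.} Each later firing of R7 therefore creates a phase that no cell has held before. Another cell can acquire it only by R8, which copies the new instruction and makes the cell not done. It becomes done only by executing that instruction, after all its children have done so. Consequently $\ell$ is done again exactly when every cell has executed the instruction once. For I2, the answer bit of $\ell$ then tells whether $X$ is nonempty.

The first instruction after $t_2$ does nothing and is completed within $O(N^2)$ jumps. Let $t_*$ be its completion time. All cells are then done and in the same phase, so no earlier instruction survives. Each subsequent instruction takes exactly $2N$ jumps: one of type R7, $N-1$ of type R8 and $N$ of type R9. In I1 and I3 no cell reads the register being written at another cell, so the order of execution is irrelevant. We will use I4 only when $X$ is a single cell.
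\end{proof}

\runin{Subroutines} The program can select one element of a nonempty register $Y$. It starts from $X=\{\ell\}$. As long as $X\not\subseteq Y$, it sets $B=Y$, replaces $B$ by $B\cup\Nb(B)$ until $X\subseteq\Nb(B)$, and uses I3 to move $X$ to a neighbour in $B$. Each move reduces the distance to $Y$ by one, so the selection costs $O(N^2)$ instructions. Our bounds will hold whichever elements are selected.

By selecting and discarding elements, the program can loop over a register, count up to any constant, compare the sizes of two registers, and repeat a subroutine $N$ times. It finds connected components of induced subgraphs by iterating I1. All of this has polynomial overhead. A spare qubit of $\ell$ supplies fair coins, and hence coins of any fixed rational bias at constant mean cost.

\runin{Building a tape} A \emph{linear-space solver} for degree $\Delta$ is an algorithm with query access to the adjacency matrix of a connected graph $C$ with $n$ vertices and maximum degree at most $\Delta$. It is a Turing machine with $O(n)$ tape cells that applies the gates and measurements above to $O(n)$ qubits. It stops within $\tau(C)$ steps, always returns an independent set, and returns an MIS with probability at least $1/2$.

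\begin{lemma}
\label{lem:tape}
With finitely many registers and qubits per cell, the program can run a given linear-space solver on any connected induced subgraph $C$ of maximum degree at most $\Delta$, using $\poly(N)\,\tau(C)$ instructions.
\end{lemma}

\begin{proof}
Colour $C$ greedily with $\Delta^2+1$ colours, so that vertices within distance two in $C$ receive different colours. A neighbour in $C$ is then identified by its colour. Grow a spanning tree of $C$ in which each vertex stores the colour of its parent, and order siblings by colour. The successor and predecessor of a vertex in the preorder of this tree can be found with polynomially many instructions.

The preorder makes the cells of $C$ a tape, with a constant number of symbols and qubits in each cell. Head positions and queried vertices are singleton registers, and adjacency is tested by I1 and I2. Each qubit is initialised by a measurement and a conditional flip. For a gate between distant cells, one qubit is swapped along the tree through spare qubits and afterwards returned. Swaps and flips decompose exactly into the available gates. The labels depend on the qubits only through the prescribed measurements, so the control causes no decoherence.
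\end{proof}

\section{Quantum analysis}
\label{sec:quantum}

Fix a linear-space solver for degree $\Delta$ and a rational number $\beta>1$ with
\begin{equation}
\beta^{-1}+\beta^{-\Delta-2}\le1 .
\label{eq:beta}
\end{equation}
After clearing its registers, the program repeats the following round forever.
\begin{enumerate}
\item Set $W=V_0$ and $I=\emptyset$.
\item While some vertex of $W$ has more than $\Delta$ neighbours in $W$, select such a vertex $v$. With probability $1/\beta$, delete $v$ from $W$. Otherwise add $v$ to $I$, and delete $v$ and its neighbours from $W$.
\item If step 2 deleted anything, toss one coin for each vertex of $W$, with heads probability $1/\beta$. Abandon the round unless all show heads.
\item Run the solver $N$ times on each component of $G[W]$, and add the largest set returned on each component to $I$.
\item If $|I|>|R|$, set $R=I$.
\end{enumerate}
Step 3 is what preserves the exponent. Without it, most of the time could be spent on wrong guesses that leave a large remainder, while the right guess is rare.

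\begin{theorem}
\label{thm:transfer}
Suppose that $\tau(C)\le\poly(n)\,c^n$ with $c\ge\beta$. Then the resulting QCA has $\mT\le\poly(N)\,c^N$ on every graph. If the core has maximum degree at most $\Delta$, then also $\mT\le\poly(N)\max\{1,\max_C\tau(C)\}$, where $C$ ranges over the components of the core.
\end{theorem}

\begin{proof}
We work after the time $t_*$ of Lemma~\ref{lem:control}. At step 5, the set $I$ is always an independent subset of the core. Once it is an MIS of the core and step 5 is completed, the output is an MIS of $G$ and $R$ never changes again. Call such a round \emph{successful}. Step 4 solves all components with probability at least $1-N2^{-N}\ge1/2$.

If the core has maximum degree at most $\Delta$, steps 2 and 3 do nothing. The mean number of rounds up to the first success is then at most two, and Lemmas~\ref{lem:control} and \ref{lem:tape} give both bounds.

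Otherwise step 3 is applied in every round. Call $(I,W)$ \emph{good} if $|I|+\alpha(W)=\alpha(V_0)$. We show by induction on $|W|$ that, from a good pair in step 2, the round reaches step 4 with a good pair with probability at least $\beta^{-|W|}$. If the loop has ended, this is the probability of passing step 3. If it has not, Eq.~\eqref{eq:branch} shows that one of the two outcomes is good. The first has probability $\beta^{-1}$ and removes one vertex. The second has probability $1-\beta^{-1}\ge\beta^{-\Delta-2}$ and removes at least $\Delta+2$ vertices. In either case the induction closes. Given the past, each round thus succeeds with probability at least $\beta^{-N}/2$.

For any outcome $W$ of step 2, step 4 is executed with probability $\beta^{-|W|}$ and costs at most $\poly(N)\,c^{|W|}$. The other steps have polynomial mean cost. Since $c\ge\beta$, the mean duration of a round, given the past, is at most $\poly(N)(c/\beta)^N$. Summing over rounds up to the first success gives
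\[
\mT\le O(N^4)+2\beta^N\,\poly(N)\,(c/\beta)^N\le\poly(N)\,c^N .\qedhere
\]
\end{proof}

\runin{Time scaling} It remains to supply a solver. The following one is constructed in Appendices~\ref{app:search} and \ref{app:structured}.

\begin{lemma}
\label{lem:solver}
For every $\Delta$ there is a linear-space solver with $\tau(C)\le\poly(n)\,2^{0.185n}$ and $\tau(C)\le (2n)^{O(1+\mathrm{tw}(C))}$, and with $\tau(C)\le\poly(n)$ if $C$ is bipartite.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=9/8$. Equation~\eqref{eq:beta} holds for all $\Delta\ge17$, because $(8/9)^{19}<0.107<1/9$. Since $9/8<2^{0.185}<1.137$, Theorem~\ref{thm:transfer} and Lemma~\ref{lem:solver} give (a) and (c).

On a forest, R1 is enabled as long as any cell is undecided, and it fires at most $N$ times. When no undecided cell remains, the output is an MIS and no longer depends on the other fields. This gives (b).
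\end{proof}

Planar graphs and bounded-degree unit-disk graphs have treewidth $O(\sqrt N)$ \cite{LT,MTTV}. For such graphs of degree at most $\Delta$, which include the diluted king's lattices of \cite{Ebadi}, part (c) gives $\mT\le2^{O(\sqrt N\log N)}$. In an Erd\H{o}s--R\'enyi graph of fixed average degree $k<e$, the core is a union of disjoint cycles with probability tending to one \cite{AFP}. On these graphs the same automaton converges in polynomial time.

\runin{Optimality} Part (b) replaces the fitted $N^{3.12}$ cycles of \cite{DGG} by a proven linear time, and no fixed local Lindbladian has a better order on odd chains. Indeed, the middle site belongs to the unique MIS of the chain with $4m+1$ sites, but not to that of the chain with $4m+3$ sites. By quasilocality of Lindblad evolution \cite{BK}, its output distributions on the two chains differ by $o(1)$ up to a time proportional to $m$. Until then, $\PM\le1/2+o(1)$ on at least one of them.

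There is also a matching statement for the worst case. Let $c_{\mathrm{QCA}}$ be the infimum of the numbers $c>1$ for which some automaton of the form \eqref{eq:jump} has $\mT=O(c^N)$ on all graphs. Let $c_{\mathrm{lin}}$ be the infimum of the numbers $c>1$ for which, for every $\Delta$, some linear-space solver has $\tau=O(c^n)$.

\begin{corollary}
\label{cor:exp}
$c_{\mathrm{QCA}}=c_{\mathrm{lin}}<1.137$.
\end{corollary}

\begin{proof}
Given $c>c_{\mathrm{lin}}$, choose a rational $\beta\in(1,c)$ and then $\Delta$ large enough for Eq.~\eqref{eq:beta}. Theorem~\ref{thm:transfer} gives $c_{\mathrm{QCA}}\le c$.

Conversely, an automaton on $n$ cells can be simulated with $O(n)$ bits and qubits. List all rules at all locations, pad the list to a power of two, and repeatedly draw a uniform entry, applying it if it is enabled. The mean number of draws up to time $T$ is $\poly(n)\mT$. Stop after twice the assumed bound on this mean, and return the output if it is independent and the empty set otherwise. By Markov's inequality this is a linear-space solver. The numerical bound is Lemma~\ref{lem:solver}.
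\end{proof}

\section{Conclusions and outlooks}
\label{sec:end}

We have shown that one local, translationally invariant and time-independent rule solves the MIS problem exactly on every graph. It needs no knowledge of the system size and no external schedule. Its time is linear on forests, where simulated annealing can need superpolynomial time, and the construction loses nothing in the exponent relative to linear-space quantum algorithms. We have also disproved the PCA conjecture of \cite{DGG}, identified dark states as a cause of failure of their QCA, and removed that failure by dephasing.

These results have clear limitations. The cells in Theorem~\ref{thm:main} are finite but large, the polynomial factors are high, and noise is not considered. The construction is therefore not a proposal for present hardware. Theorem~\ref{thm:deph} keeps one qubit per site, but we have not bounded its number of cycles. Natural next questions are how small a cell can be while retaining exact convergence, and whether the best branching algorithms can be run coherently in linear space, which would lower the base in Corollary~\ref{cor:exp}.

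\appendix
\section*{Appendix}

\section{$\PM$ computation}
\label{app:pmis}

\runin{Proof of Proposition~\ref{prop:pca}} Let $X$ be the set activated in one step from the empty configuration. There are three cases.

If every vertex has a neighbour in $X$, the next step restores the empty configuration. If $v\in X$ and $X\cap A=\emptyset$, which has probability $pq^m$, then $v$ stays active forever and the final state is an mIS. In every other case, $X$ misses $A\cup\{v\}$, or $K\cup\{v\}$, or the neighbourhood of some $j\in K$. This has probability at most $2q^{m+1}+mq^{2m-1}$.

The MIS can be reached only if the third case occurs before the second. Hence
\[
\PM\le\frac{2q^{m+1}+mq^{2m-1}}{pq^m},
\]
which is the stated bound. The PCA is absorbed almost surely, and the $m$ mIS are equally likely by symmetry. \qed

\runin{Proof of Proposition~\ref{prop:dark}} Let $u,v$ be the non-adjacent pair and $K$ the set of the other vertices. We label basis states by the occupied vertices. The unique MIS is $\ket{uv}$, and the mIS are the states $\ket j$ with $j\in K$.

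Let $\hat D$ project onto the $(N-3)$-dimensional space of vectors $\sum_{j\in K}\psi_j\ket j$ with $\sum_j\psi_j=0$. Every jump annihilates $\ket j$, and $\hat H_{\mathrm{PXP}}\ket j=\ket\emptyset$. Thus $\hat L\hat D=0$ for all jumps and $\hat H_{\mathrm{PXP}}\hat D=0$. The drive conserves $\langle\hat D\rangle$, while during relaxation
\[
\frac{d}{dt}\langle\hat D\rangle=\sum_{\hat L}\langle\hat L^\dagger\hat D\hat L\rangle\ge0 .
\]
The first relaxation gives each $\ket j$ the population $(1-e^{-Nt})/N$, without coherences. From then on $\langle\hat D\rangle\ge(1-e^{-Nt})(N-3)/N$. The bound follows from $\PM\le1-\langle\hat D\rangle$.

Let $\hat P$ project onto the maximal independent sets. Every coherence involving a non-maximal set decays on this graph, so complete relaxation is the map
\begin{equation}
\hat\rho\mapsto\hat P\hat\rho\hat P+\frac{\rho_{\emptyset\emptyset}}{N}\sum_{j\in K}\ket j\bra j+\Big(\frac{2\rho_{\emptyset\emptyset}}{N}+\rho_{uu}+\rho_{vv}\Big)\ket{uv}\bra{uv}.
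\label{eq:relax}
\end{equation}
The range of $\hat P-\hat D$ is spanned by $\ket{uv}$ and $\sum_j\ket j$. For $\psi$ in this space, $\hat H_{\mathrm{PXP}}\psi$ is supported on non-maximal sets and has squared norm at least $2\|\psi\|^2$. For small $\theta$, the drive therefore moves at least a fraction $\theta^2$ of the non-dark population to non-maximal sets.

By Eq.~\eqref{eq:relax}, at least $2/N$ of this amount becomes an incoherent contribution to $\ket{uv}\bra{uv}$. In the next cycle, $\bra\emptyset\hat U_\theta\ket{uv}=-\theta^2+O(\theta^4)$ is nonzero, and a fraction $(N-3)/N$ of the vacuum population becomes dark. Hence $1-\langle\hat D\rangle$ contracts by a fixed factor every two cycles, and $\PM\to0$. \qed

\runin{Proof of Theorem~\ref{thm:deph}} During relaxation, a matrix element $\ket A\bra B$ with $A\ne B$ feeds only off-diagonal elements between larger sets. With dephasing, each such element has a strictly positive decay rate, so all coherences vanish as $t\to\infty$. The populations follow random greedy filling. This takes an independent set $A$ to a maximal set $S'$ with a probability $g(A,S')$ that is positive exactly when $A\subseteq S'$.

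The cycles thus form a Markov chain on the maximal independent sets, with
\[
M(S,S')=\sum_{A\subseteq S'}\big|\bra A\hat U_\theta\ket S\big|^2g(A,S').
\]
Each application of $\hat H_{\mathrm{PXP}}$ flips one site, so $\bra A\hat U_\theta\ket S=O(\theta^{|A\triangle S|})$. Put $m=|S\setminus S'|$. For $A\subseteq S'$ we have $|A\triangle S|\ge m$, with equality only for $A=S\cap S'$. For that set all $m!$ orders of removal are allowed, and the amplitude is $(-i\theta)^m+O(\theta^{m+1})$. Therefore
\begin{equation}
M(S,S')=\Theta\big(\theta^{2|S|-2|S\cap S'|}\big).
\label{eq:M}
\end{equation}
All entries are positive for small $\theta\neq0$, so the chain converges to a unique distribution $\pi$.

By the Markov chain tree theorem \cite{AT}, $\pi(S)$ is proportional to a sum over the spanning trees $\mathcal T$ on the state space. Each tree is oriented towards $S$ and contributes the product of $M$ over its edges. Every state other than $S$ is the tail of exactly one edge. By Eq.~\eqref{eq:M}, the contribution of $\mathcal T$ is, up to constant factors,
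\[
\theta^{-2|S|}\prod_X\theta^{2|X|}\prod_{\{X,Y\}\in\mathcal T}\theta^{-2|X\cap Y|}.
\]
Only the first factor depends on the root. Hence $\pi(S)/\pi(S')=\Theta(\theta^{2|S'|-2|S|})$, and normalisation gives the result. \qed

\section{Quantum search in linear space}
\label{app:search}

We prove the first bound of Lemma~\ref{lem:solver}. Applying quantum search to a branching algorithm follows \cite{Dorn,Furer}, and the weights below are rounded from the measure-and-conquer analysis in \cite{FK}. We arrange the branching in fixed sweeps, so that it can be made reversible with only $O(n)$ qubits.

\runin{The sampler} Start with $W=V(C)$ and $I=\emptyset$, and measure all degrees within $W$. For $d=\Delta,\Delta-1,\dots,3$, visit the vertices in tape order. At a vertex $v\in W$ of degree exactly $d$, proceed as follows.
\begin{itemize}
\item[$\triangleright$] If $v$ has a neighbour of degree one, delete $v$.
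\item[$\triangleright$] Otherwise choose at random between deleting $v$, and adding $v$ to $I$ while deleting it together with its neighbours.
\end{itemize}
Degrees never increase, so the maximum degree is at most $d$ during sweep $d$ and at most two at the end. The \emph{value} of a run is $|I|+\alpha(W)$. It is attained by an explicit independent set, since the final $W$ consists of paths and cycles.

Define $\mu(W)=\sum_{v\in W}w_{\deg v}\le n$, with
\[
w_0=w_1=0,\qquad w_2=0.6,\qquad w_3=0.93,\qquad w_d=1\ \ (d\ge4).
\]
Deleting vertices never increases $\mu$. At a random choice, each neighbour $u$ of $v$ has a degree $e_u\in[2,d]$. The two options reduce $\mu$ by at least
\[
x=w_d+\sum_u(w_{e_u}-w_{e_u-1})\qquad\text{and}\qquad y=w_d+\sum_uw_{e_u},
\]
respectively. We claim that $\gamma^{-x}+\gamma^{-y}<0.999$ for $\gamma=1.292$. The pair $(x,y)$ is an average of the pairs obtained when all neighbours have one common degree $e$. By convexity it suffices to check these cases:
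\begin{center}
\begin{tabular}{ccccc}
\hline
$d$ & $e$ & $x\ge$ & $y\ge$ & $\gamma^{-x}+\gamma^{-y}<$\\
\hline
$3$ & $2$ & $2.73$ & $2.73$ & $0.994$\\
$3$ & $3$ & $1.92$ & $3.72$ & $0.998$\\
$\ge4$ & $2$ & $3.40$ & $3.40$ & $0.838$\\
$\ge4$ & $3$ & $2.32$ & $4.72$ & $0.851$\\
$\ge4$ & $4$ & $1.28$ & $5.00$ & $0.999$\\
$\ge5$ & $\ge5$ & $1.00$ & $6.00$ & $0.990$\\
\hline
\end{tabular}
\end{center}
Since $2^{-10}<0.001$, ten random bits suffice to give the two options probabilities at least $\gamma^{-x}$ and $\gamma^{-y}$. These probabilities are read from a finite table.

By Eq.~\eqref{eq:branch}, the forced deletions preserve $|I|+\alpha(W)$, and so does one option of every random choice. Along a run that always takes such an option, the exponents add up to at most $n$. The sampler therefore attains the optimal value with probability at least $\gamma^{-n}$.

\runin{Reversible implementation} There are at most $\Delta n$ visits, and we reserve ten seed bits for each. A visit reads its seed bits and the membership bits within distance two of $v$. It changes only a bounded number of bits, at positions known to the classical controller. It is therefore performed by a bounded number of Toffoli and NOT gates, with a bounded number of fresh ancillas retaining the overwritten data. All visits together use $O(n)$ qubits.

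Given the final $I$ and $W$ as read-only input, the value can be computed in polynomial time with $O(\log n)$ bits, by walking along each path or cycle and counting it at its first vertex. One step of this computation is a table look-up controlled on an $O(\log n)$-bit configuration and one input qubit. Bennett's checkpointing \cite{Bennett} performs polynomially many such steps reversibly, in polynomial time, while storing $O(\log n)$ configurations.

Computing, applying a sign and uncomputing now gives a phase oracle for the seeds of value at least any threshold $\kappa$. The oracle and the reflection about the uniform state use $O(n)$ qubits and $\poly(n)$ gates. Toffoli gates decompose exactly into our gate set.

\runin{Amplification} Append one seed bit that must equal $1$ for a seed to be marked. At the optimal threshold, the marked fraction $\varrho=\sin^2\vartheta$ satisfies $\gamma^{-n}/2\le\varrho\le1/2$, so $\sin2\vartheta\ge\sqrt{2\varrho}\ge\gamma^{-n/2}$.

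By \cite[Lemma~2]{BBHT}, if $M\ge1/\sin2\vartheta$ and the number of Grover iterations is uniform in $\{0,\dots,M-1\}$, then a marked seed is measured with probability at least $1/4$. We may take $M=2^{\lceil0.185n\rceil}$, because $\sqrt\gamma<1.1367<2^{0.185}$. The iteration counter occupies $O(n)$ bits.

Make three trials for each $\kappa=1,\dots,n$, decode every measured seed classically, and return the largest independent set found. This is an MIS with probability at least $1-(3/4)^3>1/2$, and the total time is $\poly(n)\,2^{0.185n}$.

\section{Structured graphs}
\label{app:structured}

The other two bounds of Lemma~\ref{lem:solver} come from standard exact algorithms. We only need to check that they fit in $O(n)$ bits.

\runin{Bipartite graphs} At bounded degree, a matching and an alternating search forest take $O(1)$ bits per vertex, since each pointer is the rank of a neighbour. Augmenting paths give a maximum matching in polynomial time. K\"onig's construction then gives a minimum vertex cover, whose complement is an MIS.

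\runin{Bounded treewidth} Every $m$-vertex induced subgraph of $C$ has a set $S$ of at most $\mathrm{tw}(C)+1$ vertices whose removal leaves components of size at most $m/2$ \cite{RS}. Find a smallest such set by trying subsets in order of size. For each independent $J\subseteq S$, solve recursively each component with $\Nb(J)$ removed, and keep the best union of $J$ with these solutions.

The depth is at most $\log_2n+1$, and the total size of the subproblems grows by a factor of at most $2^{\mathrm{tw}(C)+1}$ per level. The time is thus $(2n)^{O(1+\mathrm{tw}(C))}$. A call on $m$ vertices stores a constant number of subsets of its own vertex list, which takes $O(m)$ bits. That list is itself stored as a subset of the list of the calling level. The whole stack therefore occupies $O(n+n/2+\cdots)=O(n)$ bits.

\runin{The combined solver} Interleave the quantum search, the separator algorithm and, if $C$ is bipartite, the matching algorithm, on separate tracks of the tape. Return the result of the first to finish. The classical algorithms are exact, so the success probability remains at least $1/2$. The time is at most a polynomial factor times the smallest of the three running times. This proves Lemma~\ref{lem:solver}. \qed

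\end{document}
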